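\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\tU}{\widetilde U}
\newcommand{\uU}{\underline U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\title[Stability of two viscous shocks: a short proof]{A short proof of the stability of two viscous shocks for the barotropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

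\begin{abstract}
Han, Kang and Kim proved that a superposition of two weak viscous shocks of the one-dimensional barotropic Navier--Stokes equations is asymptotically stable under small $H^1$ perturbations, up to time-dependent shifts and with no relation between the two strengths. We give a short, self-contained proof of this theorem. A compensating term added to the weighted relative entropy divides the viscous dissipation equally between the two characteristic fields, and each shock is then controlled by its own field. The result follows from one differential inequality for one functional. No cutoff functions, effective velocity or separate short-time estimate are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, the specific volume $v>0$ and the velocity $u$ of a viscous barotropic gas satisfy
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\Big(\frac{u_x}{v}\Big)_x,\qquad x\in\R,\quad t>0,
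\end{equation}
where $p(v)=v^{-\gamma}$ and $\gamma>1$. Constant factors in the pressure and the viscosity have been scaled out. We write $U=(v,u)$ and take initial data $U_0=(v_0,u_0)$ with limits $U_\pm=(v_\pm,u_\pm)$ as $x\to\pm\infty$.

For large times, the flow is expected to follow the solution of the Euler system $v_t-u_x=0$, $u_t+p(v)_x=0$ with Riemann data $U_\pm$. We treat the case where that solution consists of a 1-shock from $U_-$ to a middle state $U_m=(v_m,u_m)$ and a 2-shock from $U_m$ to $U_+$. The Rankine--Hugoniot and entropy conditions then read
\begin{equation}\label{RH}
\begin{aligned}
u_m-u_-&=-\sigma_1(v_m-v_-), &\quad \sigma_1&=-\sqrt{-\frac{p(v_m)-p(v_-)}{v_m-v_-}}, &\quad v_m&<v_-,\\
u_+-u_m&=-\sigma_2(v_+-v_m), & \sigma_2&=\sqrt{-\frac{p(v_+)-p(v_m)}{v_+-v_m}}, & v_m&<v_+.
\end{aligned}
\end{equation}
Each shock has a viscous counterpart, a traveling wave $\tU_i(x-\sigma_it)$ of \eqref{NS}. Its profile $\tU_i=(\tv_i,\tu_i)$ solves
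\begin{equation}\label{profile}
\begin{gathered}
-\sigma_i\tv_i'-\tu_i'=0,\qquad -\sigma_i\tu_i'+p(\tv_i)'=\Big(\frac{\tu_i'}{\tv_i}\Big)',\\
\tU_1(-\infty)=U_-,\qquad \tU_1(+\infty)=\tU_2(-\infty)=U_m,\qquad \tU_2(+\infty)=U_+.
\end{gathered}
\end{equation}
We fix the translations by $\tv_1(0)=(v_-+v_m)/2$ and $\tv_2(0)=(v_m+v_+)/2$. Given shifts $X_1(t),X_2(t)$, the composite wave is
\begin{equation}\label{composite}
\tU(t,x)=(\tv,\tu)(t,x):=\tU_1\big(x-\sigma_1t-X_1(t)\big)+\tU_2\big(x-\sigma_2t-X_2(t)\big)-U_m.
\end{equation}

The stability of a single weak viscous shock under perturbations of zero mass goes back to Matsumura and Nishihara \cite{MN} and Goodman \cite{Goodman}. Perturbations of nonzero mass were treated by Liu \cite{Liu}, Szepessy and Xin \cite{SX}, Mascia and Zumbrun \cite{MZ}, and Liu and Zeng \cite{LZ}. Huang and Matsumura \cite{HM} handled two shocks of comparable strengths for the heat-conducting gas.

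A different approach is the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV16,KV21,KV22}, which Kang, Vasseur and Wang \cite{KVW} applied to large-time behavior. With this method, Han, Kang and Kim \cite{HKK} proved the theorem below, in which the two strengths are unrelated. Extensions to other models include \cite{GH,HL,KL}. The method has since been streamlined in two directions. For one shock, Han, Kang and Lee \cite{HKL} dispensed with the effective velocity $u-(\ln v)_x$. For systems with positive definite viscosity, a class that excludes \eqref{NS}, Meng \cite{Meng} and Kwon, Meng and Vasseur \cite{KMV} used weights of fixed slope and a decomposition of the perturbation that is orthogonal for the dissipation.

Our purpose is to give a short proof of the result of \cite{HKK}.

\begin{theorem}\label{main}
For each $U_+\in(0,\infty)\times\R$ there are $\delta_0,\e_0>0$ with the following property. Let $U_-$ and $U_m$ satisfy \eqref{RH} and
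\[
|v_+-v_m|+|v_m-v_-|<\delta_0,
\]
and let the initial data satisfy
\begin{equation}\label{data}
\sum_\pm\big(\|v_0-v_\pm\|_{L^2(\R_\pm)}+\|u_0-u_\pm\|_{L^2(\R_\pm)}\big)+\|\partial_xv_0\|_{L^2(\R)}+\|\partial_xu_0\|_{L^2(\R)}<\e_0,
\end{equation}
where $\R_+=(0,\infty)$ and $\R_-=(-\infty,0)$. Then \eqref{NS} has a unique global solution $U$ such that, for some shifts $X_1,X_2\in C^1([0,\infty))$ with $X_1(0)=X_2(0)=0$,
\[
U-\tU\in C([0,\infty);H^1(\R)).
\]
The shifts can be chosen so that
\begin{equation}\label{limits}
\lim_{t\to\infty}\ \sup_{x\in\R}|U(t,x)-\tU(t,x)|=0,\qquad \lim_{t\to\infty}\dot X_1(t)=\lim_{t\to\infty}\dot X_2(t)=0,
\end{equation}
and
\begin{equation}\label{separation}
X_1(t)+\sigma_1t\le\frac{\sigma_1}{2}t<0<\frac{\sigma_2}{2}t\le X_2(t)+\sigma_2t\qquad\text{for }t>0.
\end{equation}
\end{theorem}

\begin{remark}
1. As in \cite{HKK}, the constant $\e_0$ does not depend on the strengths of the shocks, and their ratio is arbitrary.

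2. The normalization of the profiles is harmless. For the profiles $\tU_i(\cdot-s_i)$, use the shifts $\min\{X_1-s_1,-\sigma_1t/2\}$ and $\max\{X_2-s_2,-\sigma_2t/2\}$. They are Lipschitz and satisfy \eqref{separation}. Since $X_i(t)/t\to0$, they equal $X_i-s_i$ for large $t$, so \eqref{limits} holds as well.
\end{remark}

Section \ref{sec:ideas} explains the argument and proves two lemmas on the profiles. Section \ref{sec:proof} derives the theorem from an a priori estimate, which is proved in Sections \ref{sec:entropy} and \ref{sec:apriori}. The appendix contains the classical local existence argument. None of the results cited above is used without proof.

\section{The main idea and two lemmas}\label{sec:ideas}

Set
\begin{equation}\label{constants}
c:=\sqrt{-p'(v_+)},\qquad c_i:=(-1)^ic,\qquad \nu:=\frac1{v_+},\qquad k:=\frac{p''(v_+)}{2\nu c^2}=\frac{\gamma+1}{2}.
\end{equation}
We measure the strengths of the shocks by $\delta_1:=u_--u_m>0$ and $\delta_2:=u_m-u_+>0$, and put $\delta:=\delta_1+\delta_2$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $v_+$ and $\gamma$. The norm of $L^2(\R)$ is $\|\cdot\|$, and integrals without limits are over $x\in\R$. Given $i\in\{1,2\}$, the other index is $j=3-i$.

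\subsection{Dividing the dissipation between the two fields}
The perturbation and its characteristic components are
\begin{equation}\label{w}
(\phi,\psi):=(v-\tv,u-\tu),\qquad w_i:=\psi-c_i\phi\quad(i=1,2).
\end{equation}
To leading order, the $i$-shock makes the relative entropy grow at the rate $\frac{k\nu}{4}\int|\tu_i'|(w_1-w_2)^2$. In the method of $a$-contraction, a weight controls the transversal component $w_j$ and a shift controls the mean of $w_i$. The oscillation of $w_i$ must be absorbed by the viscous dissipation, through a Poincar\'e inequality.

The relative entropy dissipates $\nu\|\psi_x\|^2$. If one eliminates $w_j$, so that $w_i\approx2\psi$, the sharp Poincar\'e inequality requires $\frac\nu2\|\psi_x\|^2$ for each shock. Two shocks thus use up all of the dissipation and leave nothing for the errors. The same count applies with the effective velocity, where the dissipation acts on the volume. In \cite{HKK} the dissipation is therefore divided in space by moving cutoff functions. Every localized term must then be split into a near and a far part. The cutoffs also produce an error of order $t^{-2}$, which calls for a separate estimate near $t=0$ and a Gr\"onwall argument.

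We divide the dissipation by characteristic field instead. At the linear level, the functional
\begin{equation}\label{K}
\cK:=\int\Big(\frac{\nu^2}{4}\phi_x^2-\frac\nu2\psi\phi_x\Big)
\end{equation}
has time derivative $\frac\nu2(\|\psi_x\|^2-c^2\|\phi_x\|^2)$. Adding it to the relative entropy changes the dissipation to
\begin{equation}\label{split}
\frac\nu2\big(\|\psi_x\|^2+c^2\|\phi_x\|^2\big)=\frac\nu4\|\partial_xw_1\|^2+\frac\nu4\|\partial_xw_2\|^2.
\end{equation}
The $i$-shock now requires $\frac\nu8\|\partial_xw_i\|^2$, which is half of its own term in \eqref{split}. This is true wherever the shocks are, even when they overlap, so nothing has to be localized. The same functional also controls $\phi_x$, so the relative entropy has to be computed only once.

The ingredients have earlier sources. The shifted weighted relative entropy and the Poincar\'e inequality come from \cite{KV21,KVW}, and the use of weights for transversal fields goes back to Goodman \cite{Goodman}. We work in the original variables as in \cite{HKL}, with a weight of fixed slope as in \cite{Meng,KMV}. Cross terms like \eqref{K} are classical \cite{Kanel,Kawashima}, and our combination is a linearized form of the $\kappa$-entropy of Bresch, Desjardins and Zatorska \cite{BDZ} at $\kappa=\frac12$. What is new, to our knowledge, is the use of this particular combination to decouple the two shocks.

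\subsection{The shock profiles}
Weak profiles solve an approximate logistic equation.

\begin{lemma}\label{lem:profile}
If $\delta_0$ is small, then $\delta\le C\delta_0$ and $|v_m-v_+|+|v_--v_+|+|\sigma_i-c_i|\le C\delta$. The normalized profiles exist, are unique, and have the form
\begin{equation}\label{form}
\tv_i=v_m+\frac{\delta_i}{|\sigma_i|}\,y_i,\qquad \tu_i=u_m-(-1)^i\delta_iy_i,
\end{equation}
where $y_i:\R\to(0,1)$ is a smooth bijection with $y_i(0)=\frac12$ and
\begin{equation}\label{logistic}
(-1)^iy_i'=\big(k+O(\delta)\big)\,\delta_i\,y_i(1-y_i).
\end{equation}
The function $\omega_i:=-\tu_i'=\sigma_i\tv_i'=\delta_i|y_i'|$ satisfies
\begin{equation}\label{omega}
\int\omega_i=\delta_i,\qquad 0<\omega_i\le C\delta_i^2y_i,\qquad |\omega_i'|+|\omega_i''|\le C\omega_i,
\end{equation}
and
\begin{equation}\label{tails}
\min\{y_i(\xi),1-y_i(\xi)\}\le e^{-\delta_i|\xi|}\qquad\text{for }\xi\in\R.
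\end{equation}
\end{lemma}

\begin{proof}
Put $v_1^*=v_-$ and $v_2^*=v_+$. By \eqref{RH}, $\delta_i=|\sigma_i|(v_i^*-v_m)$, and $\sigma_i^2$ is a value of $-p'$ on $[v_m,v_i^*]$. This gives the first assertions.

One integration reduces \eqref{profile} to $\tu_i-u_m=-\sigma_i(\tv_i-v_m)$ and
\begin{equation}\label{ode}
\sigma_i\tv_i'=-\tv_i\,h_i(\tv_i),\qquad h_i(s):=p(s)-p(v_m)+\sigma_i^2(s-v_m).
\end{equation}
The function $h_i$ vanishes at $v_m$ and $v_i^*$, and $h_i''=p''>0$. By the error formula for linear interpolation,
\[
-h_i(s)=\tfrac12p''(\theta)(s-v_m)(v_i^*-s)\qquad\text{for }s\in[v_m,v_i^*],
\]
with $\theta=\theta(s)$ in the same interval. Hence \eqref{ode} has a strictly monotone solution joining the required end states, and it is unique up to translation. Substituting \eqref{form} gives \eqref{logistic}, because $\tv_ip''(\theta)/(2\sigma_i^2)=k+O(\delta)$.

The first two statements in \eqref{omega} follow, and the third comes from differentiating $\omega_i=-\tv_ih_i(\tv_i)$. Finally, since $k>1$, the function $\ln\frac{y_i}{1-y_i}$ is monotone with slope at least $\delta_i$ in absolute value. It vanishes at $0$, which gives \eqref{tails}.
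\end{proof}

\subsection{A Poincar\'e inequality}
The next lemma is \cite[Lemma 2.9]{KV21}, written in the space variable. It applies equally to every translate of $\omega_i$.

\begin{lemma}\label{lem:poincare}
If $\delta_0$ is small, then for every $w\in H^1(\R)$,
\[
k\int\omega_iw^2\le k\delta_i\,\overline w^{\,2}+\frac35\|w_x\|^2,\qquad\text{where }\ \overline w:=\frac1{\delta_i}\int\omega_iw.
\]
\end{lemma}

\begin{proof}
Write $w=W(y_i)$, so that $\overline w=\int_0^1W\,dy$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\int_0^1W^2dy-\overline w^{\,2}&=\iint_{0<y<z<1}\big(W(z)-W(y)\big)^2dy\,dz\\
&\le\iint_{0<y<z<1}(z-y)\int_y^zW'(s)^2ds\,dy\,dz=\frac12\int_0^1s(1-s)W'(s)^2ds.
\end{align*}
The last integral equals $\int y_i(1-y_i)|y_i'|^{-1}w_x^2$. Multiplying by $k\delta_i$ and using \eqref{logistic}, we obtain the claim with $\frac12+C\delta$ in place of $\frac35$.
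\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Local solutions}
Let $\uU=(\underline v,\underline u):=\tU_1+\tU_2-U_m$ be the composite wave at $t=0$. The following standard fact is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:local}
For each $B>0$ there is $T=T(B,\uU)>0$ such that, if $\|U_0-\uU\|_{H^1}\le B$ and $v_0\ge1/B$, then \eqref{NS} has a solution with
\begin{equation}\label{class}
v>0,\qquad U-\uU\in C([0,T];H^1),\qquad u-\underline u\in L^2(0,T;H^2).
\end{equation}
It is unique among solutions having the first two of these properties.
\end{proposition}

\subsection{The shifts}
From now on $\tv_i,\tu_i,y_i,\omega_i$ are evaluated at $x-\sigma_it-X_i(t)$, and $\omega:=\omega_1+\omega_2$. With $w_i$ as in \eqref{w}, we define the shifts by
\begin{equation}\label{shift}
\dot X_i=\frac{k\nu}{2}\,\overline w_i,\qquad \overline w_i:=\frac1{\delta_i}\int\omega_iw_i,\qquad X_i(0)=0\qquad(i=1,2).
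\end{equation}
Let $U$ satisfy \eqref{class}. Then $U$ is bounded, the profiles are bounded and Lipschitz, and $\omega_i,\omega_i'\in L^1$. So the right-hand side of this system is continuous in $t$ and globally Lipschitz in $(X_1,X_2)$, and \eqref{shift} has a unique $C^1$ solution on $[0,T]$. Since $\omega_i/\delta_i$ is a probability density,
\begin{equation}\label{shiftbound}
|\dot X_i|\le C\|(\phi,\psi)\|_{L^\infty},\qquad \delta_i\dot X_i^2\le C\int\omega_i(\phi^2+\psi^2).
\end{equation}
Since $\omega_i\in H^2$, we also have $\tU-\uU\in C^1([0,T];H^2)$. Therefore $(\phi,\psi)\in C([0,T];H^1)$ and $\psi\in L^2(0,T;H^2)$.

\subsection{The a priori estimate}
Define
\[
\cD:=\|\phi_x\|^2+\|\psi_x\|^2+\|\psi_{xx}\|^2+\int\omega(\phi^2+\psi^2),\qquad
\cH:=\frac12\big(\|\psi_x\|^2+c^2\|\phi_x\|^2\big).
\]

\begin{proposition}\label{prop:apriori}
There are $\e\in(0,v_+/4)$ and $C_0\ge1$, depending only on $v_+$ and $\gamma$, with the following property. Let $U$ be a solution satisfying \eqref{class} for some $T>0$, let the shifts solve \eqref{shift}, and assume that
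\begin{equation}\label{small}
\delta\le\e,\qquad \sup_{0\le t\le T}\|(\phi,\psi)(t)\|_{H^1}\le\e.
\end{equation}
Then \eqref{separation} holds on $(0,T]$, the function $\cH$ is absolutely continuous, and
\begin{equation}\label{apriori}
\sup_{0\le t\le T}\|(\phi,\psi)(t)\|_{H^1}^2+\int_0^T\big(\cD+|\dot\cH|\big)\,dt\le C_0\big(\|(\phi,\psi)(0)\|_{H^1}^2+\delta^2\big).
\end{equation}
\end{proposition}

\subsection{Global existence}
By \eqref{form} and \eqref{tails}, $|\uU-U_\pm|\le C\sum_i\delta_ie^{-\delta_i|x|}$ on $\R_\pm$. By \eqref{omega}, $\|\uU_x\|\le C\delta^{3/2}$. Hence \eqref{data} gives
\[
\|(\phi,\psi)(0)\|_{H^1}=\|U_0-\uU\|_{H^1}\le C\big(\e_0+\sqrt\delta\big).
\]
Choose $\e_0$ and $\delta_0$ so small that $v_m\ge3v_+/4$ and the right-hand side of \eqref{apriori} is at most $\e^2/4$. In particular, $\delta\le\e$. As $\tv\ge v_m$, we have $v\ge v_+/2$ whenever $\|(\phi,\psi)\|_{H^1}\le\e$, and so Proposition \ref{prop:local} applies to $U_0$.

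Let $[0,T_*)$ be the maximal interval of existence. The continuous function $\|(\phi,\psi)(t)\|_{H^1}$ is at most $\e/2$ at $t=0$. It cannot reach $\e$, because at the first such time \eqref{apriori} would bound it by $\e/2$. On $[0,T_*)$ we thus have $v\ge v_+/2$ and, since the $\dot X_i$ are bounded, $\|U(t)-\uU\|_{H^1}\le\e+Ct$. If $T_*$ were finite, Proposition \ref{prop:local} would continue the solution beyond it. Hence $T_*=\infty$, and \eqref{separation} and \eqref{apriori} hold for all times. Uniqueness follows from Proposition \ref{prop:local}, as $\tU-\uU\in C([0,\infty);H^1)$ for any continuous shifts.

\subsection{Large-time behavior}
Since $\cH\le C\cD$, estimate \eqref{apriori} shows that $\cH$ and $\dot\cH$ are integrable on $(0,\infty)$. Thus $\cH(t)\to0$, and
\[
\|\phi\|_{L^\infty}^2+\|\psi\|_{L^\infty}^2\le\|\phi\|\,\|\phi_x\|+\|\psi\|\,\|\psi_x\|\le C\sqrt{\cH}\longrightarrow0.
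\]
Together with \eqref{shiftbound}, this proves \eqref{limits}. It remains to prove Proposition \ref{prop:apriori}.

\section{The weighted relative entropy}\label{sec:entropy}

In this section and the next we assume \eqref{small}, with $\e$ small and to be fixed at the end. No constant $C$ depends on $\e$. By Sobolev's inequality, Lemma \ref{lem:profile} and \eqref{shiftbound},
\begin{equation}\label{Oeps}
|\phi|+|\psi|+|v-v_+|+|\tv-v_+|+|\sigma_i-c_i|+|\dot X_i|+\sqrt\omega\le C\e.
\end{equation}
In particular $|\dot X_i|\le|\sigma_i|/2$, which gives \eqref{separation}.

\subsection{Interaction of the waves}
All interaction terms will be bounded by the single function
\[
r:=\delta_1\delta_2\,y_1y_2.
\]
For $x\ge0$, \eqref{separation} and \eqref{tails} give $r\le\delta_1\delta_2e^{-\delta_1(x+|\sigma_1|t/2)}$. The integral of $r^2$ over $x\ge0$, $0\le t\le T$ is therefore at most $\delta_2^2/(2|\sigma_1|)$. The region $x\le0$ is symmetric, and so
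\begin{equation}\label{interaction}
\int_0^T\|r\|^2dt\le C\delta^2.
\end{equation}
This is the only place where the separation of the shocks is used.

\subsection{Equations for the perturbation}
Put
\[
f:=\sum_i\frac{\dot X_i}{\sigma_i}\,\omega_i,\qquad g:=\sum_i\dot X_i\,\omega_i,\qquad \pi:=p(v)-p(\tv).
\]
By \eqref{profile} and \eqref{composite},
\begin{equation}\label{tilde}
\tv_x=\sum_i\frac{\omega_i}{\sigma_i},\qquad \tu_x=-\omega,\qquad \tv_t=-\omega-f,\qquad
\tu_t=g-\sum_i\Big(\frac{\omega_i}{\tv_i}+p(\tv_i)\Big)_x.
\end{equation}
Subtracting from \eqref{NS}, we find
\begin{equation}\label{pert}
\phi_t=\psi_x+f,\qquad \psi_t=(\tau-\pi)_x-g,\qquad \tau:=\frac{\psi_x}{v}+S,
\end{equation}
where
\[
S:=\sum_i\omega_i\Big(\frac1{\tv_i}-\frac1v\Big)+\big[p(\tv_1)+p(\tv_2)-p(\tv)-p(v_m)\big].
\]
For the derivative estimates we freeze the coefficients and write the second equation as
\begin{equation}\label{linear}
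\psi_t=c^2\phi_x+\nu\psi_{xx}+N,\qquad
N:=\Big(\frac1v-\nu\Big)\psi_{xx}-\frac{v_x\psi_x}{v^2}-(\pi_x+c^2\phi_x)+S_x-g.
\end{equation}

\begin{lemma}\label{lem:errors}
$\|f\|_{H^1}+\|g\|+\|S\|_{H^1}+\|N\|\le C\big(\e\sqrt\cD+\|r\|\big)$.
\end{lemma}

\begin{proof}
By \eqref{omega} and \eqref{shiftbound}, $|\dot X_i|\,\|\omega_i\|_{H^1}\le C|\dot X_i|\delta_i^{3/2}\le C\e\sqrt\cD$. This bounds $f$ and $g$.

Next, $\tv-\tv_i=\tv_j-v_m=\delta_jy_j/|\sigma_j|$, so that $\omega_i|\tv-\tv_i|+\omega_1\omega_2\le Cr$. The bracket in $S$ is a mixed second difference of $p$ with increments $\tv_1-v_m$ and $\tv_2-v_m$, and hence is $O(r)$. Its $x$-derivative is $\sum_i(p'(\tv_i)-p'(\tv))\omega_i/\sigma_i$, which is $O(r)$ as well. For the sum in $S$, we use $v-\tv_i=\phi+(\tv-\tv_i)$, the bound $|\omega_i'|\le C\omega_i$, and
\[
\Big(\frac1{\tv_i}-\frac1v\Big)_x=\frac1{v^2}\Big(\phi_x+\frac{\omega_j}{\sigma_j}\Big)+\frac{\omega_i}{\sigma_i}\Big(\frac1{v^2}-\frac1{\tv_i^2}\Big).
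\]
Altogether $|S|+|S_x|\le C(\omega|\phi|+\omega|\phi_x|+r)$. Since $\sqrt\omega\le C\e$, the bound on $S$ follows.

The first three terms of $N$ have norm at most $C\e\sqrt\cD$. Indeed, $1/v-\nu=O(\e)$,
\[
\|v_x\psi_x\|\le\big(\|\phi_x\|+C\|\omega\|\big)\|\psi_x\|_{L^\infty}\le C\e\|\psi_x\|_{H^1},
\]
and
\[
|\pi_x+c^2\phi_x|=\big|(p'(v)+c^2)\phi_x+(p'(v)-p'(\tv))\tv_x\big|\le C\e|\phi_x|+C\omega|\phi|.\qedhere
\]
\end{proof}

In particular, $\phi_t\in L^2(0,T;H^1)$ and $\psi_t\in L^2(0,T;L^2)$. Since also $\psi\in L^2(0,T;H^2)$, all the functionals below are absolutely continuous, and the computations are valid for almost every $t$. We write $\cR$ for any quantity, possibly changing from line to line, such that
\begin{equation}\label{R}
|\cR|\le C\big(\e\cD+\|r\|\sqrt\cD\big).
\end{equation}

\subsection{The weight and the entropy identity}
Let $Q(v)=v^{1-\gamma}/(\gamma-1)$, so that $Q'=-p$. For a function $F$, write $F(v|\tv):=F(v)-F(\tv)-F'(\tv)\phi$. The relative entropy and the weight are
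\[
\eta:=\frac{\psi^2}{2}+Q(v|\tv),\qquad a:=1+2k\nu(\tv-v_m).
\]
Taylor's formula, \eqref{constants} and \eqref{Oeps} give
\begin{equation}\label{taylor}
\begin{aligned}
a&=1+O(\e), &\qquad \eta&=\tfrac12(\psi^2+c^2\phi^2)+O(\e\phi^2),\\
\pi&=-c^2\phi+O(\e|\phi|), & p(v|\tv)&=k\nu c^2\phi^2+O(\e\phi^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:entropy}
We have
\[
\frac{d}{dt}\int a\eta=-\nu\|\psi_x\|^2+\frac{k\nu}{4}\sum_i\Big[\int\omega_i\big((w_i-w_j)^2-4w_j^2\big)-2\delta_i\overline w_i^{\,2}\Big]+\cR.
\]
\end{lemma}

\begin{proof}
Since $v_t=\psi_x-\omega$ and $\tv_t=-\omega-f$,
\[
\partial_tQ(v|\tv)=-\pi v_t+p'(\tv)\phi\,\tv_t=-\pi\psi_x+\omega\,p(v|\tv)-p'(\tv)\phi f.
\]
Adding $\psi\psi_t$ from \eqref{pert}, we get
\[
\eta_t+(\pi\psi-\tau\psi)_x=-\tau\psi_x+\omega\,p(v|\tv)-\big(p'(\tv)\phi f+\psi g\big).
\]
Multiplication by $a$ and integration give $\frac{d}{dt}\int a\eta=I_1+I_2+I_3+I_4$, with the four terms below.

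\emph{Viscosity.} By Lemma \ref{lem:errors} and the bound $\|a_x\psi\|\le C\|\omega\psi\|\le C\e\sqrt\cD$,
\[
I_1:=-\int\tau\,(a\psi_x+a_x\psi)=-\nu\|\psi_x\|^2+\cR.
\]

\emph{Compression.} By \eqref{taylor} and $w_1-w_2=2c\phi$,
\[
I_2:=\int a\,\omega\,p(v|\tv)=\frac{k\nu}{4}\int\omega\,(w_1-w_2)^2+\cR.
\]

\emph{Weight.} By \eqref{tilde},
\[
I_3:=\int(a_t\eta+a_x\pi\psi)=-2k\nu\sum_i\int\omega_i\Big[\Big(1+\frac{\dot X_i}{\sigma_i}\Big)\eta-\frac{\pi\psi}{\sigma_i}\Big].
\]
By \eqref{Oeps}, \eqref{taylor} and $c^2/c_i=c_i$, the bracket equals $\frac12(\psi+c_i\phi)^2+O(\e)(\phi^2+\psi^2)$. As $\psi+c_i\phi=w_j$,
\[
I_3=-k\nu\sum_i\int\omega_iw_j^2+\cR.
\]

\emph{Shifts.} Since $p'(\tv)/\sigma_i=-c_i+O(\e)$,
\[
I_4:=-\int a\big(p'(\tv)\phi f+\psi g\big)=-\sum_i\dot X_i\int\omega_i\big[w_i+O(\e)(|\phi|+|\psi|)\big].
\]
By the Cauchy--Schwarz inequality and \eqref{shiftbound}, the error is at most $C\e\sum_i|\dot X_i|\sqrt{\delta_i\cD}\le C\e\cD$. So \eqref{shift} gives
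\[
I_4=-\frac{k\nu}{2}\sum_i\delta_i\overline w_i^{\,2}+\cR.
\]
Adding the four terms proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{prop:apriori}}\label{sec:apriori}

\subsection{Two linear identities}
The equations $\phi_t=\psi_x+f$ and \eqref{linear} give $\nu\phi_{xt}-\psi_t=-c^2\phi_x+\nu f_x-N$. Hence, for $\cK$ in \eqref{K}, Lemma \ref{lem:errors} yields
\begin{equation}\label{dK}
\dot\cK=\frac\nu2\int\big[\phi_x(\nu\phi_{xt}-\psi_t)+\psi_x\phi_t\big]=\frac\nu2\big(\|\psi_x\|^2-c^2\|\phi_x\|^2\big)+\cR.
\end{equation}
In the same way,
\begin{equation}\label{dH}
\dot\cH=\int\big(c^2\phi_x\phi_{xt}-\psi_{xx}\psi_t\big)=-\nu\|\psi_{xx}\|^2+\int\big(c^2\phi_xf_x-\psi_{xx}N\big)=-\nu\|\psi_{xx}\|^2+\cR.
\end{equation}

\subsection{The Lyapunov functional}
Set
\[
\cE:=\int a\eta+\cK+\cH.
\]
By \eqref{taylor} and completion of the square,
\[
\cE=\int\Big[\frac{c^2}{2}\phi^2+\frac14\psi^2+\frac14(\psi-\nu\phi_x)^2\Big]+\cH+O(\e)\|(\phi,\psi)\|^2.
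\]
For small $\e$ we therefore have
\begin{equation}\label{equiv}
C^{-1}\|(\phi,\psi)\|_{H^1}^2\le\cE\le C\|(\phi,\psi)\|_{H^1}^2.
\end{equation}
Adding Lemma \ref{lem:entropy}, \eqref{dK} and \eqref{dH}, and using the identity \eqref{split}, we obtain
\begin{equation}\label{dE}
\dot\cE=-\nu\|\psi_{xx}\|^2-\frac\nu4(\cQ_1+\cQ_2)+\cR,
\end{equation}
where
\[
\cQ_i:=\|\partial_xw_i\|^2+2k\delta_i\overline w_i^{\,2}+k\int\omega_i\big(4w_j^2-(w_i-w_j)^2\big).
\]
Each $\cQ_i$ involves only one shock, and is positive by itself. Indeed,
\[
4w_j^2-(w_i-w_j)^2=w_j^2-\tfrac32w_i^2+\tfrac12(w_i+2w_j)^2\ge w_j^2-\tfrac32w_i^2,
\]
while Lemma \ref{lem:poincare}, multiplied by $\frac85$, gives
\[
\tfrac{24}{25}\|\partial_xw_i\|^2+2k\delta_i\overline w_i^{\,2}\ge\tfrac85\,k\int\omega_iw_i^2.
\]
It follows that
\[
\cQ_i\ge\frac1{25}\|\partial_xw_i\|^2+k\int\omega_i\Big(\frac1{10}w_i^2+w_j^2\Big).
\]
Since $w_1^2+w_2^2=2(\psi^2+c^2\phi^2)$, and likewise for the derivatives, \eqref{dE} and \eqref{R} imply
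\[
\dot\cE+2\lambda\cD\le C\big(\e\cD+\|r\|\sqrt\cD\big)
\]
for some $\lambda>0$ depending only on $v_+$ and $\gamma$. We now fix $\e$ small enough and apply Young's inequality to get
\begin{equation}\label{lyapunov}
\dot\cE+\lambda\cD\le C\|r\|^2.
\end{equation}
Moreover, $|\dot\cH|\le C(\cD+\|r\|^2)$ by \eqref{dH}. Integrating these two inequalities in time and using \eqref{interaction} and \eqref{equiv} gives \eqref{apriori}. This proves Proposition \ref{prop:apriori}, and with it Theorem \ref{main}. \qed

\appendix
\section{Proof of Proposition \ref{prop:local}}\label{app}

Here constants may depend on $B$ and $\uU$. Let $T\le1$ and $Z:=C([0,T];H^1)\cap L^2(0,T;H^2)$. Multiplication by $v_0$ and by $1/v_0$ is bounded on $H^1$. Hence $A:=-\partial_x(v_0^{-1}\partial_x)$ is a nonnegative self-adjoint operator on $L^2$ with domain $H^2$ and form domain $H^1$. For $F\in L^2(0,T;L^2)$, the problem $z_t+Az=F$, $z(0)=u_0-\underline u$ has a unique solution in $Z$, and testing with $z+Az$ gives
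\[
\|z\|_Z\le C_1\big(\|z(0)\|_{H^1}+\|F\|_{L^2(0,T;L^2)}\big).
\]
Given $z\in Z$ with $\|z\|_Z\le C_1B+1$, put
\[
u:=\underline u+z,\qquad v:=v_0+\int_0^tu_x\,ds,\qquad
F[z]:=\Big(\Big(\frac1v-\frac1{v_0}\Big)u_x+\frac{\underline u_x}{v_0}-p(v)\Big)_x.
\]
Then \eqref{NS} is equivalent to $z_t+Az=F[z]$. On this ball, the map $z\mapsto v-v_0\in C([0,T];H^1)$ has size and Lipschitz constant at most $C\sqrt T$. In particular $v\ge1/(2B)$ for small $T$. Since $H^1$ is an algebra, the map $z\mapsto F[z]\in L^2(0,T;L^2)$ also has size and Lipschitz constant at most $C\sqrt T$. The contraction principle gives a solution for small $T$.

For uniqueness, let $(\hat v,\hat u)$ be another solution with the same data and the first two properties in \eqref{class}. Then $\hat v$ is bounded above and away from zero. The difference $(\alpha,\beta):=(\hat v-v,\hat u-u)$ satisfies
\[
\alpha_t=\beta_x,\qquad \beta_t=\Big(\frac{\beta_x}{\hat v}+\Big(\frac1{\hat v}-\frac1v\Big)u_x-p(\hat v)+p(v)\Big)_x.
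\]
Testing with $(\alpha,\beta)$ and absorbing $\|\beta_x\|^2$, we get
\[
\frac{d}{dt}\|(\alpha,\beta)\|^2\le C\big(1+\|u_x\|_{L^\infty}^2\big)\|\alpha\|^2,
\]
where $C$ now depends on both solutions. As $u_x\in L^2(0,T;L^\infty)$, it follows that $(\alpha,\beta)=0$. \qed

\end{document}
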